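\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\RelCat}{\mathsf{RelCat}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Catinf}{\mathcal{C}\mathsf{at}_\infty}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\op}{\mathrm{op}}
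\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Model Categories of Monoidal Categories]{Permutative Categories and Monoidal Relative Categories Form Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the model structures of Thomason and of Barwick--Kan to algebras over categorical operads satisfying a freeness condition, equivariantly for every finite group $G$, and we show that the lifts are Quillen equivalent to their simplicial counterparts. In particular, permutative categories form a combinatorial model category presenting connective spectra, genuine permutative $G$-categories form one presenting connective genuine $G$-spectra, and symmetric monoidal relative categories form one presenting symmetric monoidal $\infty$-categories. As an application, every small symmetric monoidal $\infty$-category has a single presentation on which all symmetric monoidal functors into all symmetric monoidal model categories with cofibrant unit become strict.
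\end{abstract}

\subjclass[2020]{18M05, 18N40, 18N55, 19D23, 55P48, 55P91}
\maketitle
\tableofcontents

\section*{Introduction}

Ordinary categories present homotopy types, and relative categories present $\infty$-categories. Both statements are known in a strong form. Thomason \cite{Tho80} constructed a model structure on $\Cat$ that is Quillen equivalent to simplicial sets, and Barwick and Kan \cite{BK12} constructed one on $\RelCat$ that is Quillen equivalent to complete Segal spaces.

Both statements also have monoidal versions. Thomason \cite{Tho95} showed that symmetric monoidal categories model all connective spectra, and Mandell \cite{Man10} gave a version without group completion. Fiedorowicz, Stelzer, and Vogt \cite{FSV13,FSV16} treated algebras over $\Sigma$-free operads in $\Cat$, including iterated monoidal categories. Lenz \cite{Len23,Len25} proved equivariant versions. Most recently, Arakawa \cite{Ara25} showed that monoidal and symmetric monoidal relative categories model their $\infty$-categorical analogs.

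The monoidal theorems are weaker in kind than the two original ones. They identify a localization, but they provide no model structure. Thus they do not say which strict colimits of permutative categories compute colimits of spectra, or when a map of spectra comes from a functor between two given categories. The usual transfer theorems for algebras over operads are of no help, because the model structures of Thomason and of Barwick--Kan are not compatible with the cartesian product (Warning \ref{warn:cart}).

We show that the model structures lift all the same. Let us say that an operad in $\Cat$ or $\RelCat$ is \textbf{planar on objects} if its operad of objects admits a map to the associative operad. Its morphisms may permute the inputs freely. The operads for monoidal, braided, symmetric, permutative, and $n$-fold monoidal categories all have this property, and so does the product of any operad with the Barratt--Eccles operad.

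\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a finite group, and let $O$ be an operad in $G$-categories (resp.\ relative $G$-categories) that is planar on objects. The category of $O$-algebras admits a combinatorial model structure in which a map is a weak equivalence or a fibration if and only if, for every subgroup $H\leq G$, it is one on $H$-fixed points in the model structure of Thomason (resp.\ Barwick--Kan). This model category is Quillen equivalent to that of algebras over the nerve of $O$ in $G$-simplicial sets (resp.\ complete Segal spaces with $G$-action).
\end{thm}

Two special cases turn the theorems of Thomason, Mandell, Lenz, and Arakawa into statements about model categories.

\begin{cor}[Corollaries \ref{cor:Omon} and \ref{cor:spectra}]
Permutative categories and strict functors form a proper combinatorial model category that is Quillen equivalent to $E_\infty$-spaces. It has a left Bousfield localization whose weak equivalences are the $K$-theory equivalences and whose underlying $\infty$-category is that of connective spectra. The same holds for genuine permutative $G$-categories, $E_\infty$ $G$-spaces, and connective genuine $G$-spectra.
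\end{cor}

\begin{cor}[Corollary \ref{cor:Omon}]
Symmetric monoidal relative categories and strict functors form a left proper combinatorial model category, with weak equivalences and fibrations as in the Barwick--Kan model structure. It presents the $\infty$-category of symmetric monoidal $\infty$-categories.
\end{cor}

The proofs do not use the earlier monoidal theorems, nor any inverse $K$-theory functor. The following consequence illustrates what the model structure adds to an equivalence of localizations.

\begin{cor}[Corollary \ref{cor:strict}]
Every small symmetric monoidal $\infty$-category $\mathcal A$ is the localization of a symmetric monoidal relative category $A$ with the following property: for every symmetric monoidal model category $M$ with cofibrant unit, every symmetric monoidal functor from $\mathcal A$ to the underlying $\infty$-category of $M$ is induced by a strict symmetric monoidal functor $A\to M$.
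\end{cor}

\begin{rem}
Thomason's model structure has been extended in other directions: to $G$-categories \cite{BMOOPY15}, which is the case of the trivial operad in Theorem \ref{thm:intro}, and to strict higher categories \cite{AM14,OAI26}. We know of no earlier construction of a Thomason model structure on permutative categories, or of a Barwick--Kan model structure on symmetric monoidal relative categories.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} is proved under a hypothesis weaker than planarity (Definition \ref{def:free}). We do not know whether the model structures exist for every $\Sigma$-free operad. We prove left properness only for the associative operad and for chaotic $E_\infty$-operads.
\end{rem}

Here is the idea of the proof. Attaching a free cell to an algebra is a sequence of pushouts in $\Cat$, and the $n$th of these is taken along an $n$-fold pushout-product of a Dwyer map. Pushouts along Dwyer maps are homotopy pushouts \cite{Tho80}, even $\infty$-categorically \cite{HORR24}, but pushouts along their pushout-products usually are not. The particular pushouts that occur here are an exception. An object created at the $n$th stage involves $n$ new generators, and every morphism into it factors uniquely through one vertex of a cube, obtained by retracting some of these generators to the boundary of the cell. This normal form makes the mapping spaces of the $\infty$-categorical pushout discrete, and it survives the passage to fixed points.

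\subsection*{Outline of the Paper}

Section \ref{sec:cells} compares cell attachments in categories with cell attachments in simplicial objects. Section \ref{sec:main} deduces the main theorem, and Section \ref{sec:appl} contains the applications. The appendix records two facts about homotopy colimits of categories.

\subsection*{Notation and Conventions}

\begin{convention}
For $\infty$-categories we follow \cite{HTT,HA}. A \textbf{relative category} is a category $C$ with a subcategory $wC$ of weak equivalences containing all objects, as in \cite{BK12}. The category $\RelCat$ is locally finitely presentable and cartesian closed. Its colimits are formed in $\Cat$, with weak equivalences generated by the images of the given ones. We write $L\colon\RelCat\to\Catinf$ for localization. We embed $\Cat$ in $\RelCat$ by declaring all morphisms to be weak equivalences. This embedding preserves limits and colimits, and $L$ restricts to the classifying space functor.
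\end{convention}

\begin{defn}
A \textbf{sieve} is a full subcategory containing the source of every morphism whose target it contains. Let $B$ be a relative poset and $A\subset B$ a sieve with the induced weak equivalences. Let $Z\subset B$ consist of the elements lying above some element of $A$. We call $A\subset B$ a \textbf{Dwyer inclusion} if there is a relative functor $r\colon Z\to A$ such that $r|_A=\mathrm{id}$ and $rz\leq z$ is a weak equivalence for every $z\in Z$. Then $rz$ is the greatest element of $A$ below $z$. In particular, $r$ commutes with every automorphism of the pair $(B,A)$.
\end{defn}

\begin{recollection}\label{rec:settings}
Throughout, $K\colon\bV\rightleftarrows\bC\colon R$ denotes one of two adjunctions.
\begin{itemize}
\item In the \textbf{Thomason setting}, $\bC=\Cat$ and $\bV=\sSet$ with the Kan--Quillen model structure. Here $K=c\Sd^2$ and $R=\Ex^2N$, where $c$ is left adjoint to the nerve $N$.
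\item In the \textbf{Barwick--Kan setting}, $\bC=\RelCat$ and $\bV$ is the category of bisimplicial sets with the complete Segal model structure \cite{Rez01}. Here $K=K_\xi$ and $R=N_\xi$ are the functors of \cite{BK12}.
\end{itemize}
We use only the following facts about them.
\begin{enumerate}
\item The model category $\bV$ is combinatorial, simplicial, and cartesian. Its cofibrations are the monomorphisms, and its weak equivalences are stable under filtered colimits.
\item The category $\bC$ has a model structure whose weak equivalences and fibrations are created by $R$, and $(K,R)$ is a Quillen equivalence. In particular, the unit $S\to RKS$ is always a weak equivalence. The functor $K$ takes representable presheaves to nonempty finite posets, so $R$ preserves filtered colimits.
\item The composite of $R$ with the localization of $\bV$ is naturally equivalent to $L$. Thus $R$ takes a diagram to a homotopy colimit diagram exactly when $L$ takes it to a colimit diagram.
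\item There are sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations of $\bV$ which $K$ takes to Dwyer inclusions, up to isomorphism.
\end{enumerate}
For the Thomason setting, see \cite{Tho80} and the correction in \cite{Cis99}. For the Barwick--Kan setting, see \cite[Lemma 5.4 and Theorem 6.1]{BK12} and \cite[Theorem 3.8]{MG19}.
\end{recollection}

\begin{defn}
Let $\Gamma$ be a finite group. A map of $\Gamma$-objects in $\bC$ or $\bV$ is a \textbf{$\Gamma$-equivalence} if it is a weak equivalence on $H$-fixed points for every $H\leq\Gamma$.

We fix a finite group $G$, and write $\bC^G$ and $\bV^G$ for the categories of $G$-objects. A \textbf{$G$-operad} is a one-colored symmetric operad in one of these categories; nullary operations are allowed. An \textbf{equivalence} of $G$-operads is a map that is a $(G\times\Sigma_n)$-equivalence in each arity $n$. A \textbf{cell} is a map $G/H\times i_0$ in $\bV^G$ with $H\leq G$ and $i_0\in I\cup J$. It is \textbf{trivial} if $i_0\in J$.
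\end{defn}

\begin{recollection}\label{rec:env}
Let $O$ be a $G$-operad, $F$ its free algebra functor, and $C$ an $O$-algebra. The \textbf{enveloping operad} $O_C$ is initial among the operads $P$ under $O$ equipped with a map of $O$-algebras $C\to P(0)$; see \cite[\S1]{BM09}. Its $n$th term is the coequalizer
\begin{equation}\label{eq:env}
\coprod_kO(n+k)\times_{\Sigma_k}(FC)^k\rightrightarrows\coprod_kO(n+k)\times_{\Sigma_k}C^k\to O_C(n).
\end{equation}
We have $O_C(0)=C$, and $O_C=O$ if $C$ is initial. The functor $C\mapsto O_C$ preserves filtered colimits.
\end{recollection}

\begin{defn}\label{def:free}
A group acts \textbf{freely} on an object of $\bC$ if it acts freely on objects, and on an object of $\bV$ if it acts freely in each degree. A $G$-operad $P$ is \textbf{$\Sigma$-free} if $\Sigma_n$ acts freely on $P(n)$ for every $n$. A $G$-operad $O$ in $\bC$ is \textbf{strongly $\Sigma$-free} if the enveloping operad $O_\ast$ of the terminal algebra is $\Sigma$-free.
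\end{defn}

\begin{rem}\label{rem:planar}
An operad that maps to a $\Sigma$-free operad is $\Sigma$-free. So if $O$ is strongly $\Sigma$-free, then every $O_C$ is $\Sigma$-free.

If $O$ is planar on objects, then it is strongly $\Sigma$-free. Indeed, the functor $\Ob$ preserves products and colimits, so a map $\Ob O\to\Ass$ induces a map $\Ob(O_\ast)\to\Ass_\ast$, and $\Ass_\ast(n)=\Sigma_n$. The map to $\Ass$ need not be $G$-invariant.
\end{rem}

\section{Attaching Cells}\label{sec:cells}

Let $P$ be a $G$-operad, and let $i\colon A\to B$ and $f\colon A\to P(0)$ be $G$-maps. We write $P[i]$ for the initial operad under $P$ equipped with a $G$-map $B\to P[i](0)$ extending $f$. Comparing universal properties gives
\begin{equation}\label{eq:cell}
O_C[i]\cong O_{C'},\qquad C'=C\amalg_{FA}FB.
\end{equation}
This section proves the following theorem.

\begin{thm}\label{thm:cell}
Let $P$ be a $\Sigma$-free $G$-operad in $\bC$, and let $\theta\colon P'\to RP$ be an equivalence of $G$-operads in $\bV$. Let $i\colon S\to T$ be a cell, let $f'\colon S\to P'(0)$ be a $G$-map, and let $f\colon KS\to P(0)$ be the adjunct of $\theta f'$. Then the induced map
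\[
P'[i]\to R\bigl(P[Ki]\bigr)
\]
is an equivalence of $G$-operads.
\end{thm}

\subsection{The Filtration}

We recall the standard filtration of a cell attachment; see \cite[\S12]{EM06}, \cite[\S5]{BM09}, or \cite[\S5]{PS18}. It is available in any cocomplete cartesian closed category.

\begin{construction}\label{const:filt}
Let $P$, $i$, and $f$ be as above. Fix $m\geq0$, and put
\[
E(k)=P(m+k),\qquad\Gamma=G\times\Sigma_m.
\]
The group $\Gamma\times\Sigma_k$ acts on $E(k)$, with $\Sigma_k$ permuting the last $k$ inputs. We let $\Gamma$ act on $A$ and $B$ through $G$. Let $X_n$ be the initial object equipped with $\Sigma_k$-invariant maps $\phi_k\colon E(k)\times B^k\to X_n$, for $0\leq k\leq n$, such that
\begin{equation}\label{eq:rel}
\phi_k(e;b_1,\dots,b_{k-1},i(a))=\phi_{k-1}(e\circ_{m+k}f(a);b_1,\dots,b_{k-1})
\end{equation}
as maps out of $E(k)\times B^{k-1}\times A$. Then $X_0=P(m)$, and operadic substitution induces a $\Gamma$-equivariant isomorphism $\colim_nX_n\cong P[i](m)$. If $Q_n\to B^n$ denotes the $n$-fold pushout-product of $i$, then for each $n\geq1$ there is a pushout square
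\begin{equation}\label{eq:square}
\begin{tikzcd}
E(n)\times_{\Sigma_n}Q_n\ar[r]\ar[d] & E(n)\times_{\Sigma_n}B^n\ar[d,"\phi_n"]\\
X_{n-1}\ar[r] & X_n.
\end{tikzcd}
\end{equation}
When $i$ is a monomorphism in $\bV$ or the inclusion of a sieve in $\bC$, the object $Q_n\subset B^n$ consists of the tuples with at least one entry in $A$.
\end{construction}

\begin{warning}\label{warn:cart}
Pushouts along $Q_n\subset B^n$ are not homotopy pushouts in general. Consider the Thomason trivial cofibration $\{0\}\subset[1]$, for which $Q_2$ is the span $01\leftarrow00\to10$. Let $X$ be generated by $u,v\colon x\to y$ and $g\colon y\to z$, subject to $gu=gv$, and send both arrows of $Q_2$ to $g$. The pushout of $Q_2\subset[1]^2$ adds one object to $X$. The category of arrows from $X$ to this object is a union of two cones on $x\rightrightarrows y$, so it has the homotopy type of $S^2$. Hence the pushout has the homotopy type of $S^3$, although $X$, $Q_2$, and $[1]^2$ are contractible.
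\end{warning}

\subsection{A Normal Form for Morphisms}

In this subsection we suppose that $P$ is a $\Sigma$-free $G$-operad in $\bC$ and that $i$ is a Dwyer inclusion $A\subset B$ with $G$-action. We ignore weak equivalences until Corollary \ref{cor:key}. Put
\[
D_n=E(n)\times_{\Sigma_n}B^n,\quad\partial D_n=E(n)\times_{\Sigma_n}Q_n,\quad Y_n=E(n)\times_{\Sigma_n}(B\setminus A)^n.
\]
Since the action is free, $E(n)\times B^n\to D_n$ is a covering: every morphism into $[e,b]$ has a unique lift with target $(e,b)$. In particular, $\partial D_n$ is a sieve in $D_n$ with complement $Y_n$. By Lemma \ref{lem:sieve}, $X_{n-1}$ is a sieve in $X_n$, again with complement $Y_n$. So $X=P[i](m)$ is the union of its full subcategories $X_n$, and each object of $X$ lies in exactly one $Y_n$. We call this $n$ the \textbf{level} of the object.

\begin{construction}\label{const:cube}
Let $t\in X$ have level $n$, and choose a representative $(e,b)\in E(n)\times(B\setminus A)^n$. Put $Z(b)=\{j\mid b_j\in Z\}$. For $U\subset Z(b)$, let $b^U$ be obtained from $b$ by replacing $b_j$ with $rb_j$ for each $j\in U$, and set
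\[
t_U=\phi_n(e,b^U).
\]
For $U\subset V\subset Z(b)$, the inequality $b^V\leq b^U$ gives a morphism $t_V\to t_U$. We obtain a cube in $X$ with last vertex $t_\emptyset=t$.

Let $e_U$ be the result of substituting $f(rb_j)$ into the input $m+j$ of $e$ for each $j\in U$. By \eqref{eq:rel}, the object $t_U$ has level $n-|U|$ and is represented by $(e_U,(b_j)_{j\notin U})$. For the same reason, the cube of this representative is the face $\{t_V\}_{V\supset U}$ of the cube of $(e,b)$.
\end{construction}

\begin{prop}\label{prop:key}
The following hold for every $n$.
\begin{enumerate}
\item If $t$ has level $n$ and $x$ has level $k$, then composition gives a bijection
\[
\coprod_{V\subset Z(b),\ |V|=n-k}X(x,t_V)\xrightarrow{\ \cong\ }X(x,t).
\]
\item If $n\geq1$ and $H\leq\Gamma$, then the $H$-fixed points of \eqref{eq:square} form a pushout square in $\Catinf$.
\end{enumerate}
\end{prop}

\begin{proof}
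Part (1) is trivial when $k\geq n$, and in particular when $n=0$. We let $n\geq1$ and assume (1) for all smaller levels.

Let $H\leq\Gamma$, and let $\mathcal X_H$ be the pushout of $X_{n-1}^H\leftarrow\partial D_n^H\to D_n^H$ in $\Catinf$. We compute the mapping space in $\mathcal X_H$ from an object $x\in X_{n-1}^H$ of level $k$ to an object $t=[e,b]\in Y_n^H$.

By freeness, there is a unique homomorphism $\psi\colon H\to\Sigma_n$ whose graph $H_\psi\leq\Gamma\times\Sigma_n$ fixes $(e,b)$. We let $H$ act on $\{1,\dots,n\}$ through $\psi$. Since $r$ is equivariant, $Z(b)$ is invariant, and $h\in H$ carries the morphism $t_U\to t$ to the morphism $t_{hU}\to t$. Let $\mathcal U$ be the poset of nonempty invariant subsets of $Z(b)$, ordered by reverse inclusion.

By unique lifting, the comma category $(\partial D_n^H)_{/t}$ is the category of $H_\psi$-fixed pairs $(e'\to e,\ b'\leq b)$ with $b'\in Q_n$. Consider the functor
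\[
\mathcal U\to(\partial D_n^H)_{/t},\qquad U\mapsto(\mathrm{id}_e,\ b^U\leq b).
\]
For $b'\leq b$, we have $b'\leq b^U$ if and only if $b'_j\in A$ for all $j\in U$. So this functor has the left adjoint $(e'\to e,b')\mapsto\{j\mid b'_j\in A\}$, and is therefore cofinal. Lemma \ref{lem:sieve} now gives
\[
\Map_{\mathcal X_H}(x,t)\simeq\colim_{U\in\mathcal U}X^H(x,t_U),
\]
where the colimit is taken in spaces.

Each $t_U$ with $U\in\mathcal U$ has level less than $n$. By induction and the last sentence of Construction \ref{const:cube}, the set $X(x,t_U)$ is the disjoint union of the sets $X(x,t_V)$ over all $V$ with $U\subset V\subset Z(b)$ and $|V|=n-k$. This decomposition is natural in $U$, and $H$ permutes the summands as it permutes the subsets $V$. Taking fixed points and then the colimit, we get
\[
\Map_{\mathcal X_H}(x,t)\simeq\coprod_{V\in\mathcal U,\ |V|=n-k}X^H(x,t_V)\times\bigl|\{U\in\mathcal U\mid U\subset V\}\bigr|.
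\]
Here we used $k<n$, which ensures that every $V$ is nonempty. Each poset on the right has the initial object $V$. Hence
\begin{equation}\label{eq:map}
\Map_{\mathcal X_H}(x,t)\simeq\coprod_{V\in\mathcal U,\ |V|=n-k}X^H(x,t_V).
\end{equation}

First take $H$ to be trivial. The category $X_n$ is the homotopy category of $\mathcal X_H$ by Lemma \ref{lem:sieve}, so \eqref{eq:map} proves (1) for level $n$.

Now let $H$ be arbitrary. Taking fixed points in (1) identifies the right-hand side of \eqref{eq:map} with $X^H(x,t)$. So the functor $\mathcal X_H\to X_n^H$ induces an equivalence on the mapping space from $x$ to $t$. By Lemma \ref{lem:sieve}, it induces equivalences on all other mapping spaces as well. It is essentially surjective, since every object of $X_n^H$ lies in $X_{n-1}^H$ or in $Y_n^H$. This proves (2).
\end{proof}

\begin{cor}\label{cor:key}
For every $H\leq\Gamma$, the functor $R$ takes the $H$-fixed points of \eqref{eq:square} to a homotopy pushout square.
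\end{cor}

\begin{proof}
By Proposition \ref{prop:key} and Lemma \ref{lem:loc}, it is enough to show that the weak equivalences of $X_n^H$ are generated by those of $X_{n-1}^H$ and $D_n^H$. This is clear in the Thomason setting.

In general, the subcategories $wP(k)$ form a $\Sigma$-free $G$-operad in $\Cat$. Moreover, $wA\subset wB$ is a Dwyer inclusion of posets with the same set $Z$ and the same retraction $r$. Let $X_n^w$ be the filtration associated with these data. The functor $X_n^w\to X_n$ is bijective on objects. It is faithful on objects of a fixed level, by the description of $Y_k$, and so it is faithful by Proposition \ref{prop:key}(1). Its image is generated by the images of the categories $wE(k)\times(wB)^k$ for $k\leq n$. Hence $X_n^w=wX_n$.

Applying Proposition \ref{prop:key}(2) to the filtration $X_n^w$, we see that $(wX_n)^H$ is the pushout of $(wX_{n-1})^H$ and $(wD_n)^H$ over $(w\partial D_n)^H$ in $\Catinf$. It is then also the pushout in $\Cat$, because the comparison functor from the strict pushout is an equivalence that is bijective on objects. The claim follows.
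\end{proof}

\subsection{Proof of Theorem \ref{thm:cell}}

We need two lemmas on the top row of \eqref{eq:square}.

\begin{lem}\label{lem:quot}
Let $M$ and $M'$ be $(\Gamma\times\Sigma_n)$-objects on which $\Sigma_n$ acts freely, with $M'$ in $\bV$.
\begin{enumerate}
\item If $M$ lies in $\bV$ and $M'\to M$ is a $(\Gamma\times\Sigma_n)$-equivalence, then $M'/\Sigma_n\to M/\Sigma_n$ is a $\Gamma$-equivalence.
\item If $M$ lies in $\bC$ and $M'\to RM$ is a $(\Gamma\times\Sigma_n)$-equivalence, then $M'/\Sigma_n\to R(M/\Sigma_n)$ is a $\Gamma$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For $H\leq\Gamma$, freeness gives a natural isomorphism
\[
(M/\Sigma_n)^H\cong\Bigl(\coprod_{\psi\colon H\to\Sigma_n}M^{H_\psi}\Bigr)\Big/\Sigma_n,
\]
and $\Sigma_n$ acts freely on the coproduct. In $\bV$, coproducts and quotients by free actions are homotopy colimits. In $\bC$, they are preserved by the nerve, so they are colimits in $\Catinf$, and Lemma \ref{lem:loc} shows that $R$ takes them to homotopy colimits. Both claims follow.
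\end{proof}

\begin{lem}\label{lem:power}
Let $S\subset T$ be a monomorphism in $\bV^G$, let $n\geq1$, and let $Q'_n\subset T^n$ be the $n$-fold pushout-product.
\begin{enumerate}
\item If $S\to T$ is a $G$-equivalence, then $Q'_n\to T^n$ is a $(G\times\Sigma_n)$-equivalence.
\item Let $A\subset B$ be a sieve in $\bC^G$, and let $T\to RB$ be a $G$-equivalence restricting to a $G$-equivalence $S\to RA$. Then $T^n\to R(B^n)$ and $Q'_n\to RQ_n$ are $(G\times\Sigma_n)$-equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda\leq G\times\Sigma_n$. Choose one point in each $\Lambda$-orbit of $\{1,\dots,n\}$, and let $\Lambda_1,\dots,\Lambda_s$ be the stabilizers of these points. They act on $T$ through $G$. Then $(T^n)^\Lambda\cong\prod_lT^{\Lambda_l}$, and $(Q'_n)^\Lambda\subset(T^n)^\Lambda$ is the pushout-product of the inclusions $S^{\Lambda_l}\subset T^{\Lambda_l}$. Since $\bV$ is cartesian, this proves (1).

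The same description applies to $Q_n^\Lambda\subset(B^n)^\Lambda$. In $\bV$, the domain of a pushout-product of monomorphisms is the homotopy colimit of the corresponding punctured cube. The nerve of a union of sieves is the union of their nerves, so $Q_n^\Lambda$ is the colimit of its punctured cube in $\Catinf$. By Lemma \ref{lem:loc}, $R$ takes this colimit to a homotopy colimit. The map between the two cubes is a weak equivalence at each vertex, because $R$ preserves products and products in $\bV$ preserve weak equivalences. This proves (2).
\end{proof}

\begin{cor}\label{cor:triv}
If $P'$ is a $\Sigma$-free $G$-operad in $\bV$ and $i$ is a trivial cell, then $P'\to P'[i]$ is an equivalence for every attaching map.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:power}(1) and \ref{lem:quot}(1), the top map of \eqref{eq:square} is a monomorphism and a $\Gamma$-equivalence. In a category of presheaves of sets, fixed points preserve pushouts along monomorphisms. So each stage of the filtration is a trivial cofibration on all fixed points, and so is the composite.
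\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Put $A=KS$ and $B=KT$. Then $A\subset B$ is a Dwyer inclusion. The units $S\to RA$ and $T\to RB$ are $G$-equivalences, because on fixed points they are again unit maps. The operad $RP$ is $\Sigma$-free, since its simplices are functors out of nonempty categories. Hence $P'$ is $\Sigma$-free.

Fix $m$, and let $X'_n$ and $X_n$ be the filtrations of $P'[i](m)$ and $P[Ki](m)$. Since $R$ preserves products, the universal property of $X'_n$ gives compatible $\Gamma$-maps $X'_n\to RX_n$. Their colimit is the map of the theorem in arity $m$. They extend to a map from the square \eqref{eq:square} for $P'$ to the image under $R$ of the square \eqref{eq:square} for $P$.

By Lemmas \ref{lem:power}(2) and \ref{lem:quot}(2), this map of squares is a $\Gamma$-equivalence at the two top corners. On $H$-fixed points, the first square is a pushout along a monomorphism, hence a homotopy pushout. The second is a homotopy pushout by Corollary \ref{cor:key}. Starting from the $\Gamma$-equivalence $X'_0=P'(m)\to RP(m)=RX_0$, we find by induction that every $X'_n\to RX_n$ is a $\Gamma$-equivalence. We conclude by passing to the colimit.
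\end{proof}

\section{Main Result}\label{sec:main}

A category is \textbf{chaotic} if it has exactly one morphism between any two objects. We call a $G$-operad $O$ in $\Cat$ a \textbf{chaotic $E_\infty$-operad} if each $O(n)$ is chaotic and $O(n)^\Lambda$ is nonempty exactly for the subgroups $\Lambda\leq G\times\Sigma_n$ with $\Lambda\cap\Sigma_n=1$. We may regard such an operad as an operad in $\RelCat$ in which all morphisms are weak equivalences.

\begin{thm}\label{thm:main}
In either setting of Recollection \ref{rec:settings}, let $O$ be a strongly $\Sigma$-free $G$-operad in $\bC$, and let $O'\to RO$ be an equivalence of $G$-operads in $\bV$.
\begin{enumerate}
\item The categories $\Alg_O(\bC^G)$ and $\Alg_{O'}(\bV^G)$ admit combinatorial model structures in which a map is a weak equivalence (resp.\ a fibration) if and only if it is one on $H$-fixed points for every $H\leq G$.
\item The functor $R\colon\Alg_O(\bC^G)\to\Alg_{O'}(\bV^G)$ is a right Quillen equivalence.
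\item In the Thomason setting, $\Alg_O(\bC^G)$ is right proper. In both settings, it is left proper if $O$ is the associative operad or a chaotic $E_\infty$-operad.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both categories are locally presentable. We transfer the model structure of $\prod_{H\leq G}\bV$ along the right adjoints $X\mapsto(X^H)_H$ and $C\mapsto(RC^H)_H$. These preserve filtered colimits, and their left adjoints take the generating maps to $Fi$ and $FKi$, where $i$ runs over the cells. By the transfer theorem \cite[Theorem 11.3.2]{Hir03}, it suffices to show that pushouts of these maps are weak equivalences when $i$ is trivial.

Let $X$ be an $O'$-algebra. The operad $O'_X$ maps to $R(O_\ast)$, so it is $\Sigma$-free. By \eqref{eq:cell} and Corollary \ref{cor:triv} in arity $0$, every pushout $X\to X'$ of $Fi$ is a weak equivalence.

Next let $C\to C'$ be a pushout of $FKi$. Put $P=O_C$ and $P'=RP$, and attach $i$ to $P'$ along the adjunct of the given attaching map. The map $RC\to RC'$ factors as
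\[
RC=P'(0)\to P'[i](0)\to R\bigl(P[Ki](0)\bigr)=RC'.
\]
The first arrow is a $G$-equivalence by Corollary \ref{cor:triv}, and the second is one by Theorem \ref{thm:cell}.

(2) The functor $R$ on algebras preserves limits and filtered colimits, so it has a left adjoint $K^O$, and $K^OF\cong FK$. Since $R$ creates weak equivalences and fibrations, it is right Quillen. By \cite[Corollary 1.3.16]{Hov99}, it remains to show that the unit $X\to RK^OX$ is a weak equivalence when $X$ is cofibrant. We may assume that $X$ is a cell complex.

The unit is the arity $0$ part of a map of operads
\[
\theta_X\colon O'_X\to R\bigl(O_{K^OX}\bigr),
\]
given by the universal property of $O'_X$. We prove by induction on cells that $\theta_X$ is an equivalence. For the initial algebra, $\theta_X$ is the given map $O'\to RO$. If $X'$ is a pushout of $X$ along $Fi$, then $K^OX'$ is the pushout of $K^OX$ along $FKi$, with the adjunct attaching map. By \eqref{eq:cell}, $\theta_{X'}$ is then the map of Theorem \ref{thm:cell} for $\theta=\theta_X$, so it is an equivalence. At limit ordinals, we use that enveloping operads, $R$, and fixed points preserve filtered colimits.

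(3) Right properness is inherited from $\sSet$, because $R$ and fixed points preserve pullbacks. For left properness, let $C\to D$ be a weak equivalence. We claim that $O_C\to O_D$ is an equivalence of $G$-operads.

For the associative operad, this follows from the formula $\Ass_C(n)=\Sigma_n\times C^{n+1}$. Suppose that $O$ is a chaotic $E_\infty$-operad, and let $\Lambda\leq G\times\Sigma_n$. If $\Lambda\cap\Sigma_n\neq1$, then $O_C(n)^\Lambda$ and $O_D(n)^\Lambda$ are empty. Otherwise, choose objects $u\in O(0)^G$ and $p\in O(n+1)^\Lambda$, and define
\begin{align*}
\alpha&\colon O(n+k)\to O(k),&o&\mapsto o(u,\dots,u,-,\dots,-),\\
\beta&\colon O(k)\to O(n+k),&o&\mapsto p\circ_{n+1}o.
\end{align*}
As $k$ varies, these are $\Lambda$-equivariant maps of right $O$-modules, where $\Lambda$ acts on $O(k)$ through $G$. Between any two functors into a chaotic category there is a unique natural transformation. So $\alpha\beta$ and $\beta\alpha$ are connected to the identities by natural weak equivalences, and these are automatically equivariant and compatible with the module structures. Since $[1]\times-$ preserves colimits, all of this descends through \eqref{eq:env}. We obtain a $\Lambda$-equivariant homotopy equivalence $O_C(n)\to O_C(0)=C$, natural in $C$. This proves the claim.

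Now attach a cell $Ki$ to $C$, obtaining $C'$, and put $D'=D\amalg_CC'$. Let $P'=RO_C$. Applying Theorem \ref{thm:cell} to the equivalences $P'\to RO_C$ and $P'\to RO_D$, we see that $P'[i](0)\to RC'$ and $P'[i](0)\to RD'$ are $G$-equivalences. Hence $C'\to D'$ is a weak equivalence. Weak equivalences are stable under filtered colimits and retracts, so left properness follows.
\end{proof}

\begin{rem}\label{rem:choice}
In the Thomason setting, we may take $O'=NO$, with its canonical map to $\Ex^2NO$. In the Barwick--Kan setting, we may take $O'$ to be Rezk's classification diagram of $O$, by \cite[Lemma 5.4]{BK12}. If all morphisms of $O$ are weak equivalences, we may also take the simplicial operad $NO$, regarded as constant in the categorical direction. Indeed, its map to the classification diagram is given in degree $p$ by the nerve of the homotopy equivalence $O(n)\to O(n)^{[p]}$. Together with Remark \ref{rem:planar}, this gives Theorem \ref{thm:intro}.
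\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Monoidal Categories and Monoidal Relative Categories}

In this subsection $G$ is trivial. Let $O$ be an operad in $\Cat$. An $O$-algebra in $\RelCat$ is an $O$-algebra in $\Cat$ with a subcategory of weak equivalences that is preserved by the operations and contains the components of all morphisms of $O$.

\begin{cor}\label{cor:Omon}
Let $O$ be a strongly $\Sigma$-free operad in $\Cat$. The model category $\Alg_O(\Cat)$ presents the $\infty$-category of $NO$-algebras in spaces, and $\Alg_O(\RelCat)$ presents the $\infty$-category of $NO$-monoidal $\infty$-categories.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Remark \ref{rem:choice}, these model categories are Quillen equivalent to $\Alg_{NO}(\bV)$. We apply the rectification theorem \cite[\S7]{PS18}; see also \cite[Theorem 4.10]{Hau19}. It says that, if a $\Sigma$-free simplicial operad is admissible in $\bV$, then its model category of algebras presents the $\infty$-category of algebras over the associated $\infty$-operad in the localization of $\bV$.
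\end{proof}

\begin{example}\label{ex:list}
The following operads are planar on objects, since an expression lists its variables in a definite order. In each case the morphisms of algebras are the strict functors.
\begin{enumerate}
\item The operad $\Ass$ gives strict monoidal categories. We obtain left proper model categories for $E_1$-spaces and for monoidal $\infty$-categories.
\item The operad of colored braids gives braided strict monoidal categories. We obtain model categories for $E_2$-spaces and for $E_2$-monoidal $\infty$-categories.
\item The operad for $n$-fold monoidal categories has an $E_n$-operad as its nerve \cite{BFSV03}. We obtain model categories for $E_n$-spaces and for $E_n$-monoidal $\infty$-categories.
\item The Barratt--Eccles operad, whose $n$th term is the chaotic category on $\Sigma_n$, gives permutative categories. The chaotic operad on the free set operad with one binary and one nullary generator gives symmetric monoidal categories, by the coherence theorem. Both are chaotic $E_\infty$-operads. We obtain proper model categories for $E_\infty$-spaces and left proper model categories for symmetric monoidal $\infty$-categories.
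\end{enumerate}
\end{example}

\begin{rem}\label{rem:monloc}
In \cite{Ara25}, weak equivalences are required to contain all isomorphisms. Adjoining the isomorphisms is a functorial weak equivalence, so this does not change the homotopy theory. For such an object $C$ in Example \ref{ex:list}(4), the map $(C,\mathrm{iso})\to(C,wC)$ induces a symmetric monoidal functor whose underlying functor is the localization $C\to LC$. So the equivalence of Corollary \ref{cor:Omon} is given by symmetric monoidal localization \cite[Proposition 4.1.7.4]{HA}, and we recover the main theorem of \cite{Ara25} for permutative relative categories.
\end{rem}

\subsection{Connective Spectra}

Let $\mathcal P_G(n)$ be the chaotic category on the set of functions $G\to\Sigma_n$. These categories form a chaotic $E_\infty$-operad, whose algebras are the \textbf{genuine permutative $G$-categories} of Guillou and May \cite{GM17}. For trivial $G$, they are the permutative categories. Evaluation at $1\in G$ shows that $\mathcal P_G$ is planar on objects. So Theorem \ref{thm:main} makes $\Alg_{\mathcal P_G}(\Cat^G)$ a proper model category that is Quillen equivalent to $E_\infty$ $G$-spaces.

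We recall the recognition principle \cite{May74,CW91,GM17}. An $E_\infty$ $G$-space $X$ is \textbf{grouplike} if every $\pi_0(X^H)$ is a group. Grouplike $E_\infty$ $G$-spaces are equivalent to connective genuine $G$-spectra. The \textbf{$K$-theory} of a genuine permutative $G$-category is the $G$-spectrum corresponding to the group completion of its nerve.

\begin{cor}\label{cor:spectra}
The category of genuine permutative $G$-categories admits a left proper combinatorial model structure with the following properties.
\begin{enumerate}
\item The cofibrations are those of Theorem \ref{thm:main}.
\item The weak equivalences are the functors inducing equivalences on $K$-theory.
\item An object $C$ is fibrant if and only if, for every $H\leq G$, the category $C^H$ is Thomason fibrant and $\pi_0(C^H)$ is a group.
\item The underlying $\infty$-category is that of connective genuine $G$-spectra.
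\end{enumerate}
\end{cor}

\begin{proof}
Choose a $G$-fixed object $p\in\mathcal P_G(2)$. For $H\leq G$, the shear map $(x,y)\mapsto(x,p(x,y))$ of $C^H\times C^H$ is corepresented by an endomorphism $s_H$ of the cofibrant algebra $F(G/H\amalg G/H)$. The derived mapping space from this algebra to $C$ is $|C^H|\times|C^H|$. Thus $C$ is $s_H$-local exactly when the shear map of $|C^H|$ is an equivalence, that is, when $\pi_0(C^H)$ is a group.

By Theorem \ref{thm:main}, our model category is left proper and combinatorial. So its left Bousfield localization at the maps $s_H$ exists and is again left proper and combinatorial \cite[Theorem 4.7]{Bar10}. It satisfies (1) and (3). By Theorem \ref{thm:main}(2), it presents the reflective subcategory of grouplike $E_\infty$ $G$-spaces, and its weak equivalences are the maps inverted by group completion. The recognition principle gives (2) and (4).
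\end{proof}

Combinatorial model categories with equivalent underlying $\infty$-categories are connected by a zig-zag of Quillen equivalences (\cite{Dug01} and \cite[Remark A.3.7.7]{HTT}). In particular, permutative categories are Quillen equivalent in this sense to $\Gamma$-spaces with the stable model structure.

\subsection{Strictifying Monoidal Functors}

For a symmetric monoidal model category $M$ with cofibrant unit, let $M^c$ denote the symmetric monoidal relative category of its cofibrant objects.

\begin{cor}\label{cor:strict}
For every small symmetric monoidal $\infty$-category $\mathcal A$, there are a small symmetric monoidal relative category $A$ and an equivalence $LA\simeq\mathcal A$ with the following property. For every $M$ as above, every symmetric monoidal functor $\mathcal A\to L(M^c)$ is equivalent to the localization of a strict symmetric monoidal relative functor $A\to M^c$.
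\end{cor}

\begin{proof}
We work in the model category of symmetric monoidal relative categories from Example \ref{ex:list}(4). Choose a cell complex $A'$ with $LA'\simeq\mathcal A^{\op}$, and put $A=(A')^{\op}$.

Given $M$, pass to a universe in which $M$ is small. The object $A'$ is still a cell complex there, so it is cofibrant. The relative category $(M^c)^{\op}$ is a fibration category. By Meier's theorem \cite{Mei16}, every fibration category is fibrant in the Barwick--Kan model structure, so $(M^c)^{\op}$ is fibrant as an algebra. Hence every morphism $A'\to(M^c)^{\op}$ in the homotopy category is represented by a map of algebras. By Corollary \ref{cor:Omon} and Remark \ref{rem:monloc}, these morphisms are the equivalence classes of symmetric monoidal functors $\mathcal A^{\op}\to L(M^c)^{\op}$. Passing to opposites completes the proof.
\end{proof}

Corollary \ref{cor:strict} applies, for instance, to the symmetric monoidal $\infty$-category freely generated by a coalgebra. Coalgebras in the $\infty$-category of spectra cannot in general be replaced by strict comonoids in symmetric spectra \cite{Per22}. They are nevertheless all represented by strict symmetric monoidal functors out of one fixed relative category.

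\appendix

\section{Homotopy Colimits of Categories}

The first lemma is a special case of the description of pushouts along fully faithful functors in \cite{HRS25}. We include a proof for convenience.

\begin{lem}\label{lem:sieve}
Let $i\colon S\subset T$ be a sieve in a small category, let $f\colon S\to X$ be a functor of small categories, and let $\mathcal X$ be the pushout $X\amalg_ST$ in $\Catinf$.
\begin{enumerate}
\item The functors $X\to\mathcal X$ and $T\setminus S\to\mathcal X$ are fully faithful and jointly essentially surjective.
\item For $x\in X$ and $t\in T\setminus S$, we have $\Map_{\mathcal X}(t,x)=\emptyset$ and
\[
\Map_{\mathcal X}(x,t)\simeq\colim_{(s\to t)\in S_{/t}}X(x,fs).
\]
\item The pushout $X\amalg_ST$ in $\Cat$ has object set $\Ob X\amalg\Ob(T\setminus S)$ and is the homotopy category of $\mathcal X$.
\end{enumerate}
\end{lem}

\begin{proof}
Essential surjectivity is clear. A presheaf of spaces on $\mathcal X$ is a pair $(\Phi,\Psi)$ of presheaves on $T$ and $X$ together with an equivalence $i^*\Phi\simeq f^*\Psi$. Since $S$ is a sieve, $i_!$ is extension by the empty space, and $i^*i_!\simeq\mathrm{id}$. Writing $y$ for the Yoneda embedding, define
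\[
h_x=(i_!f^*y_x,\ y_x),\qquad
h_t=\bigl(y_t\amalg_{i_!i^*y_t}i_!f^*f_!i^*y_t,\ f_!i^*y_t\bigr).
\]
The adjunctions $i_!\dashv i^*$ and $f_!\dashv f^*$ give $\Map(h_x,(\Phi,\Psi))\simeq\Psi(x)$ and
\[
\Map(h_t,(\Phi,\Psi))\simeq\Phi(t)\times_{\Map(i^*y_t,f^*\Psi)}\Map(f_!i^*y_t,\Psi)\simeq\Phi(t).
\]
So $h_x$ and $h_t$ are the presheaves represented by $x$ and $t$. Evaluating them at objects of $X$ and of $T\setminus S$ gives (1) and (2).

For (3), the pushout of the nerves is a homotopy pushout in the Joyal model structure, because $NS\to NT$ is a monomorphism. The homotopy category functor $\sSet\to\Cat$ preserves pushouts, and so does $\Ob$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $\{C_j\to C\}$ be a cocone in $\RelCat$ whose underlying cocone is a colimit in $\Catinf$. Suppose that $wC$ is generated by the images of the $wC_j$. Then $\{LC_j\to LC\}$ is a colimit cocone.
\end{lem}

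\begin{proof}
For every $\infty$-category $\mathcal D$, we have $\Map(C,\mathcal D)\simeq\lim_j\Map(C_j,\mathcal D)$. A functor out of $C$ inverts $wC$ exactly when its restriction to each $C_j$ inverts $wC_j$. So this equivalence restricts to an equivalence $\Map(LC,\mathcal D)\simeq\lim_j\Map(LC_j,\mathcal D)$.
\end{proof}

\end{document}
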